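\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Auteq}
\DeclareMathOperator{\Flop}{Flop}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
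\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}
\title{\textsc{Hidden Relations Between Flop Functors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flop functors between the crepant resolutions of a Gorenstein $3$-fold singularity can generate a group that is not finitely presented. We prove that this happens for every toric singularity whose polygon contains a $2\times 1$ rectangle, including $\bC^3/(\bZ/n)^2$ for $n\geq 3$ and some isolated cyclic quotients. Thus the faithfulness theorem for a single flopping contraction does not extend to the movable cone, and no finite list of further relations can repair it. For one-parameter deformations of Kleinian minimal resolutions we compute the group, describe all of its relations, and decide exactly when the action is faithful. Our main tool, valid on every Calabi--Yau $3$-fold, is that relations between spherical twists along acyclic one-dimensional sheaves persist when curves are forgotten.
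\end{abstract}
\maketitle

\section{Introduction}

Derived autoequivalences are expected to be governed by fundamental groups of parameter spaces. The model case is the minimal resolution of a Kleinian singularity, where Seidel--Thomas \cite{ST} constructed a braid group action by spherical twists, and Brav--Thomas \cite{BT} proved it faithful. Recent work has taken this two-dimensional picture much further. Such actions underlie the proof of the $K(\pi,1)$ conjecture for Artin groups in \cite{O}, and the corresponding statement for K3 surfaces is announced in \cite{FLL}.

For $3$-folds, the role of the spherical twists is played by the flop functors of Bridgeland and Chen \cite{B,C}. Given one flopping contraction whose curves can be flopped individually, Donovan--Wemyss \cite{DW} showed that these functors satisfy braid relations, and so give an action of the fundamental group of a complexified simplicial arrangement. Hirano--Wemyss \cite{HW} then proved that there are no other relations.

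A Gorenstein $3$-fold $Z$ will usually have many crepant resolutions which are not related through a single flopping contraction. Fix a projective crepant resolution $X\to Z$, and write
\[
\Flop(X/Z)\subseteq\Aut\Db(\coh X)
\]
for the group of all compositions of flop functors, and their inverses, along closed chains of flops between projective crepant resolutions of $Z$. There are only finitely many such resolutions, so this \emph{flop group} is finitely generated. They are indexed by the chambers of a convex cone, the movable cone. The natural global form of \cite{HW} would say that all relations in $\Flop(X/Z)$ come from the codimension two faces inside this cone.

This paper shows that the global form is false, even for quotient singularities all of whose flops are Atiyah flops of a single curve. Our main result is as follows.

\begin{thm}[\ref{toric main}]\label{toric intro}
Let $\Delta$ be a lattice polygon containing a unimodular copy of the rectangle $[0,2]\times[0,1]$, let $Z$ be the associated Gorenstein toric $3$-fold, and let $X\to Z$ be a projective crepant resolution. Then $H_2(\Flop(X/Z);\bQ)$ is infinite dimensional. In particular, $\Flop(X/Z)$ is finitely generated but not finitely presented.
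\end{thm}

The failure therefore cannot be blamed on a poor choice of parameter space, since such a group is not the fundamental group of any algebraic variety. The hypothesis on $\Delta$ is mild.

\begin{cor}[\ref{quotients}]\label{quotients intro}
The flop group is not finitely presented for $\bC^3/(\bZ/n)^2$ with $n\geq 3$, for the isolated singularity $\frac{1}{17}(1,3,13)$, and for every Gorenstein toric $3$-fold singularity whose polygon has sufficiently large lattice width.
\end{cor}

The new relations come from walls which cross only \emph{outside} the movable cone. For a large class of compound Du Val singularities this is the whole story, and we obtain a complete answer. Let $\Phi$ be an ADE root system with Cartan subalgebra $\fh$, and pull back the simultaneous resolution of the Kleinian singularity along a curve $\lambda\colon B\to\fh$, to obtain $X\to Z$. The roots that vanish identically on $\lambda(B)$ form a subsystem $\Psi$. It records the curves of singularities of $Z$, and the movable cone $K$ is a chamber of $\Psi$. Write $P_\Phi$ and $P_\Psi$ for the pure braid groups, and $M_K$ for the complement of the walls in the complexification of $K$.

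\begin{thm}[\ref{cDV main}]\label{cDV intro}
Suppose that $\lambda$ passes through the origin.
\begin{enumerate}
\item There is an exact sequence $1\to\Flop(X/Z)\to P_\Phi\to P_\Psi\to 1$.
\item The kernel of $\pi_1(M_K)\to\Flop(X/Z)$ is normally generated by hidden braid relations, in the sense of \ref{hidden def}.
\item The action of $\pi_1(M_K)$ is faithful $\iff$ $\Flop(X/Z)$ is finitely presented $\iff$ no subsystem of $\Phi$ of type $A_3$ meets $\Psi$ in a subsystem of type $A_1\times A_1$.
\end{enumerate}
\end{thm}

The case $\Psi=\emptyset$ is contained in \cite{HW}. In type $A$, the criterion says that the action is faithful precisely when the singular locus has at most one one-dimensional component. The smallest failure is $uv=x^2y^2$, whose polygon is the rectangle in \ref{toric intro}; an explicit relation is given in \ref{basic example}.

Two obstacles separate this example from \ref{toric intro}.
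\begin{enumerate}
\item A finitely presented group can have finitely generated subgroups which are not finitely presented. It is thus not enough to embed the flop group of $uv=x^2y^2$. We need a retraction onto it.
\item To construct a retraction we must control \emph{all} relations in the larger group. These are unknown, and there is no longer a Du Val hyperplane section, or an ambient braid group, in which to compute.
\end{enumerate}
Both are overcome by the following general result. Write $\cN_X$ for the category of properly supported one-dimensional sheaves on $X$ with no cohomology. It is abelian, of finite length.

\begin{thm}[\ref{forget}]\label{forget intro}
Let $X$ be a smooth quasi-projective $3$-fold with $\omega_X\cong\cO_X$, and let $I$ be any set of simple objects of $\cN_X$. Let $w$ be a word in twists along spherical objects of $\cN_X$, and form $w_I$ by deleting the twists along those objects which have a composition factor outside $I$. If $w$ fixes some $S\in I$, then so does $w_I$.
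\end{thm}

This is the categorical analogue of forgetting strands in a pure braid. The proof deforms the potential of the Ext quiver, until the unwanted objects become orthogonal to $I$. It is modelled on the classical deformation of a flopping curve into disjoint $(-1,-1)$-curves, as in \cite{BKL}.

Some ingredients of \ref{cDV intro} are known. The action of the whole of $P_\Phi$, which mixes flops with twists along ruled surfaces, is due to Szendr\H{o}i \cite{Sz} (see also \cite{BR}), and testing its faithfulness on a surface is the method of Donovan--Segal \cite{DS}. The topology in \S\ref{top section} adapts the arguments of Zariski--van Kampen and Nori \cite{N} to a projection which need not be one of Terao's modular fibrations \cite{Te,FP}. Subgroups of pure braid groups with exotic finiteness properties are studied in \cite{Z}. In \ref{SB} we also use a construction of Cohen--Falk--Randell \cite{CFR} to show that, without individual floppability, a single flopping contraction can have a flop group of any prescribed finiteness length.

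We should be clear about what is not proved. We give no presentation of the groups in \ref{toric intro}, and \ref{cDV intro} does not treat curves of length greater than one. Our examples always involve curves that move in divisors, so they do not decide whether the braid relations suffice when every curve under consideration remains floppable in every model. Nor do they contradict the possible faithfulness of larger actions which include divisorial twists, such as the mutation action of Hara--Hirano \cite{HH}.

\subsection{Outline of Paper}
In \S\ref{prelim} we recall arrangement groupoids and the braid action on simultaneous resolutions. The purely topological \S\ref{top section} compares the fundamental group of a cone with that of the whole arrangement. In \S\ref{forget section} we prove \ref{forget intro}, using a Bertini theorem for potentials which is postponed to Appendix~\ref{bertini appendix}. The main results, and their geometric consequences, are assembled in \S\ref{main section}.

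\subsection{Conventions}
The ground field is $\bC$, and functors between derived categories of varieties are Fourier--Mukai. Throughout:
\begin{itemize}
\item $T_E$ denotes the twist along a spherical object $E$, so that $T_E(G)$ is the cone of $\RHom(E,G)\otimes E\to G$.
\item Two objects are \emph{orthogonal} if there are no morphisms between them, in any degree or in either direction.
\item Given a finite length heart, $[G:S]_k$ denotes the multiplicity of a simple $S$ in the $k$th cohomology object of $G$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Arrangements in a Cone}
Fix an ADE root system $\Phi\subset\fh^*$, and write $H_\alpha=\ker\alpha$. A subsystem $\Theta\subseteq\Phi$ is \emph{parabolic} if $\Theta=\Phi\cap\Span\Theta$, or equivalently if $\Theta$ has the form $\Phi_h=\{\alpha\mid\alpha(h)=0\}$ for some $h\in\fh$. Every subsystem of type $A_3$ is parabolic. Set
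\[
M_\Theta=\fh\setminus\bigcup_{\alpha\in\Theta}H_\alpha,\qquad P_\Theta=\pi_1(M_\Theta),
\]
and let $p_\Theta\colon P_\Phi\to P_\Theta$ be the surjection induced by inclusion.

\begin{lemma}\label{local section}
If $\Theta$ is parabolic, then $p_\Theta$ has a section $\iota_\Theta$ such that, for every parabolic $\Psi$, the composition $p_\Psi\circ\iota_\Theta$ factors through $P_\Theta\to P_{\Theta\cap\Psi}$.
\end{lemma}
\begin{proof}
Let $\mathbb{B}$ be a small ball around a point $h$ with $\Phi_h=\Theta$. Then $\mathbb{B}\cap M_\Phi\to M_\Theta$ is a homotopy equivalence, and $\mathbb{B}\cap M_\Phi\to M_\Phi$ defines $\iota_\Theta$. The inclusion into $M_\Psi$ factors through $\mathbb{B}\cap M_\Psi\simeq M_{\Theta\cap\Psi}$.
\end{proof}

Now let $\Psi$ be parabolic, and let $K\subseteq\fh_\bR$ be one of its chambers. The \emph{Deligne groupoid} $\mathbb{G}_K$ has as objects the Weyl chambers of $\Phi$ contained in $K$. It is generated by an arrow $C\to C'$ for each ordered pair of adjacent chambers, subject to the \emph{braid relations}, which identify positive paths of minimal length having the same endpoints. The following is due to Salvetti \cite{Sa} and van der Lek \cite{L}.

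\begin{thm}\label{salvetti}
The vertex groups of $\mathbb{G}_K$ are isomorphic to the fundamental group of
\[
M_K=\{z\in M_\Phi\mid \operatorname{Re}z\in K\},
\]
compatibly with the inclusion $K\subseteq\fh_\bR$. A loop $C\to C'\to C$ corresponds to a meridian of the wall between $C$ and $C'$. In particular, $\pi_1(M_K)$ is finitely presented.
\end{thm}

\subsection{Simultaneous Resolutions}\label{sim res}
We use the following standard facts, for which see \cite{KM,Sz}. Let $\cZ\to\fh$ be the semiuniversal deformation of the Kleinian singularity of type $\Phi$, pulled back to $\fh$. Each Weyl chamber $C$ is the ample cone of a simultaneous resolution $\cX_C\to\cZ$. Its fibre over $h$ is the minimal resolution $Y_h\to\cZ_h$, and the classes of the exceptional curves are the simple roots of $\Phi_h$ determined by $C$.

If $C$ and $C'$ are adjacent along $H_\alpha$, then $\cX_C\dashrightarrow\cX_{C'}$ is a family of Atiyah flops. The structure sheaf of the fibre product over the common contraction is flat over $\fh$, and is the kernel of an equivalence that fixes $\cO$. On $Y_h$ this kernel induces the identity if $\alpha(h)\neq0$. If $\alpha(h)=0$ it induces the inverse twist along $\cO_E(-1)$, where $E$ is the curve of class $\pm\alpha$.

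\begin{setup}\label{cDV setup}
Let $B$ be a smooth connected affine curve, and let $\lambda\colon B\to\fh$ be a nonconstant morphism such that every root vanishes somewhere on $\lambda(B)$. Set
\[
Z=\cZ\times_\fh B,\qquad X_C=\cX_C\times_\fh B,\qquad \Psi=\{\alpha\in\Phi\mid\alpha\circ\lambda=0\}.
\]
Fix a Weyl chamber $C_+$, put $X=X_{C_+}$, and let $K$ be the chamber of $\Psi$ containing $C_+$.
\end{setup}

Each $X_C\to Z$ is a projective crepant resolution with ample cone $C$. A wall $H_\alpha$ of $C$ contracts a divisor if $\alpha\in\Psi$, and gives a flop otherwise. Hence $K$ is the movable cone, and the iterated flops of $X$ are the $X_C$ with $C\subseteq K$.

By base change, every arrow $C\to C'$ gives an equivalence $\Db(\coh X_C)\to\Db(\coh X_{C'})$, which is the flop functor when $\alpha\notin\Psi$. For a path $\gamma$ in the arrows and their inverses, not necessarily inside $K$, write $\sF_\gamma$ for the composition.

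\subsection{Detecting the Identity}
The first statement is well known; see e.g.\ \cite[5.23]{H}.

\begin{lemma}\label{identity}
If an autoequivalence of a smooth quasi-projective variety fixes $\cO$ and every skyscraper sheaf, then it is isomorphic to the identity.
\end{lemma}

We also need the theorem of Brav--Thomas, in the form in which it is proved in \cite[\S3]{BT} and \cite[Appendix A]{HW}: on the minimal resolution of a Kleinian singularity, a braid which fixes $\cO_E(-1)$ for every exceptional curve $E$ is trivial.

\begin{prop}\label{action}
Under \ref{cDV setup}, let $\gamma$ be a closed path at $C_+$.
\begin{enumerate}
\item\label{action 1} If $\sF_\gamma$ fixes $\cO_E(-1)$ for every exceptional curve $E$ over $b\in B$, then $\gamma$ is trivial in $P_{\Phi_{\lambda(b)}}$.
\item\label{action 2} The rule $\gamma\mapsto\sF_\gamma$ defines a homomorphism $\varphi\colon P_\Phi\to\Aut\Db(\coh X)$, with kernel $\bigcap_{b\in B}\ker p_{\Phi_{\lambda(b)}}$.
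\end{enumerate}
\end{prop}
\begin{proof}
The functor $\sF_\gamma$ commutes with pushforward from the fibre $Y_{\lambda(b)}$. On this fibre it is a word in the inverse twists along the $\cO_E(-1)$, with one letter for each crossing of a wall of $\Phi_{\lambda(b)}$. This is the word in the Artin generators which represents the image of $\gamma$ in $P_{\Phi_{\lambda(b)}}$. Applying Brav--Thomas at each singular point of $\cZ_{\lambda(b)}$ gives \eqref{action 1}.

Conversely, if $\gamma$ is trivial in every $P_{\Phi_{\lambda(b)}}$, then by the braid relations of \cite{ST} the functor $\sF_\gamma$ fixes all skyscraper sheaves. So it is the identity by \ref{identity}. This applies in particular when $\gamma$ is trivial in $P_\Phi$, and \eqref{action 2} follows.
\end{proof}

By construction and \ref{salvetti}, $\Flop(X/Z)$ is the image of $\pi_1(M_K)\to P_\Phi\xrightarrow{\varphi}\Aut\Db(\coh X)$.

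\section{The Topology of the Movable Cone}\label{top section}

In this section $\Psi\subsetneq\Phi$ is parabolic, and $K$ is a chamber of $\Psi$. We find the image and the kernel of $\pi_1(M_K)\to P_\Phi$.

\subsection{Hidden Subsystems}

\begin{defin}\label{hidden def}
A rank two parabolic subsystem $\Sigma$ is \emph{hidden} if $\Sigma\cap\Psi=\emptyset$ but $\Span\Sigma\cap\Span\Psi\neq0$. A \emph{hidden braid relation} is a relation of the form
\[
xy=yx\qquad\mbox{or}\qquad xyz=yzx=zxy
\]
that holds in $P_\Phi$, where $x,y$ (respectively $x,y,z$) are meridians in $\pi_1(M_K)$ of the hyperplanes of a hidden subsystem of type $A_1\times A_1$ (respectively $A_2$).
\end{defin}

The name is explained as follows. After acting by the Weyl group of $\Psi$, a nonzero linear form in $\Span\Sigma\cap\Span\Psi$ becomes dominant, and so positive on $K$. The hyperplanes of $\Sigma$ then each meet $K$, but they cross only outside it.

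\begin{lemma}\label{root lemma}
A hidden subsystem exists if and only if there is a subsystem $\Theta$ of type $A_3$ such that $\Theta\cap\Psi$ has type $A_1\times A_1$.
\end{lemma}
\begin{proof}
($\Leftarrow$) Write $\Theta=\{z_i-z_j\}$ with $\Theta\cap\Psi=\{\pm(z_1-z_2),\pm(z_3-z_4)\}$. Then $\{\pm(z_1-z_4),\pm(z_2-z_3)\}$ is hidden.

($\Rightarrow$) Let $\Sigma$ be hidden. Then $\Phi'=\Phi\cap\Span(\Psi\cup\Sigma)$ has rank one more than $\Psi$, so a simple system of $\Psi$ extends to one of $\Phi'$ by a single root $\nu$. Consider the component of $\nu$ in the Dynkin diagram of $\Phi'$.

If $\nu$ has two neighbours $\gamma_1,\gamma_2$, set $\mu=\nu$. If $\nu$ is a leaf and the component has a branch vertex, let $\mu$ be the sum of the simple roots on the path from $\nu$ to that vertex, ends included, and let $\gamma_1,\gamma_2$ be the other two neighbours of that vertex. In both cases $\gamma_1,\mu,\gamma_2$ span the required $\Theta$.

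Otherwise the component has type $A$, with $\nu$ at one end. The roots in $\Phi'\setminus\Psi$ are then the $\pm(z_0-z_i)$, and the span of two independent such roots contains some $z_i-z_j\in\Psi$. This contradicts the existence of $\Sigma$.
\end{proof}

\begin{prop}\label{H2}
If a hidden subsystem exists, then $H_2(\ker p_\Psi;\bQ)$ is infinite dimensional.
\end{prop}
\begin{proof}
Choose $\Theta$ as in \ref{root lemma}, and set $G_0=\ker(P_\Theta\to P_{\Theta\cap\Psi})$. Clearly $p_\Theta(\ker p_\Psi)\subseteq G_0$, whilst $\iota_\Theta(G_0)\subseteq\ker p_\Psi$ by \ref{local section}. Thus $G_0$ is a retract of $\ker p_\Psi$, and it suffices to treat $G_0$.

Now $G_0$ is the common kernel of the linking numbers $\lk_{12}$ and $\lk_{34}$ on the four-strand pure braid group. The configuration space of four points in $\bC$ is $\bC\times\bC^*\times M_{0,5}$, where the coordinate on $\bC^*$ is $z_3-z_4$. Hence $G_0$ is the kernel of a surjection $\pi_1(M_{0,5})\to\bZ$.

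The space $M_{0,5}$ fibres over the thrice-punctured sphere, with fibre the four-punctured sphere. So it is aspherical, and is homotopy equivalent to a finite $2$-complex of Euler characteristic $2$. The homology of $G_0$ is that of the infinite cyclic cover, and so as $\bQ[t^{\pm1}]$-modules
\[
\operatorname{rank}H_0-\operatorname{rank}H_1+\operatorname{rank}H_2=2.
\]
Since $H_0$ is torsion, $H_2$ has rank at least two, and so has infinite dimension over $\bQ$.
\end{proof}

\subsection{Image and Kernel}
We need a form of the Zariski--van Kampen theorem. Let $f_1,\dots,f_m$ be distinct holomorphic functions on a connected complex manifold $A$, and let $A^\circ\subseteq A$ be the locus where their values are distinct. Consider
\[
\cM=\{(s,a)\in\bC\times A\mid s\neq f_j(a)\mbox{ for all }j\},
\]
with its continuous section $\sigma(a)=(1+\max_j|f_j(a)|,a)$. Let $L$ be the fibre over a base point of $A^\circ$. Using $\sigma$, the group $\pi_1(A^\circ)$ acts on the free group $\pi_1(L)$ by braid monodromy.

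\begin{lemma}\label{ZvK}
The following hold.
\begin{enumerate}
\item\label{ZvK 1} $\pi_1(\cM)$ is generated by $\pi_1(L)$ and $\sigma_*\pi_1(A)$.
\item\label{ZvK 2} If $A$ is simply connected, then $\pi_1(\cM)$ is the quotient of $\pi_1(L)$ by the relations $\beta(x)=x$, where $x\in\pi_1(L)$ and $\beta$ runs through any generating set of $\pi_1(A^\circ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $A^\circ$ the projection is a fibre bundle with a section, so the total space has fundamental group $\pi_1(L)\rtimes\pi_1(A^\circ)$. Its complement in $\cM$ is a divisor, whose components are the preimages of the components of $A\setminus A^\circ$. Restoring the divisor kills exactly the normal closure of their meridians. These can be taken to lie in $\sigma(A^\circ)$, where they normally generate the kernel of $\pi_1(A^\circ)\to\pi_1(A)$. Both statements follow.
\end{proof}

\begin{thm}\label{top main}
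The homomorphism $\pi_1(M_K)\to P_\Phi$ has image $\ker p_\Psi$, and its kernel is normally generated by hidden braid relations.
\end{thm}
\begin{proof}
Set $U=\bigcap_{\alpha\in\Psi}H_\alpha$ and $\Omega=M_\Psi/U$, and let $\widetilde\Omega$ be the universal cover of $\Omega$. Then $\widetilde M=M_\Phi\times_\Omega\widetilde\Omega$ is the cover of $M_\Phi$ with fundamental group $\ker p_\Psi$. The space $M_K$ is the preimage of a convex open subset $\Omega_K\subseteq\Omega$, which we lift to $\widetilde\Omega$.

Since $\Psi$ is parabolic, there is a vector $v\in U$ on which no root of $\Phi\setminus\Psi$ vanishes. Choose splittings $U=\bC v\oplus U'$ and $\fh\cong U\oplus\fh/U$, with coordinates $(s,y,q)$. The hyperplanes of $\Phi\setminus\Psi$ are then the graphs $s=\ell_j(y,q)$ of distinct linear forms. Thus $\widetilde M$ and $M_K$ are the spaces $\cM$ attached to the $\ell_j$ over the simply connected manifolds
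\[
A=U'\times\widetilde\Omega\qquad\mbox{and}\qquad A_K=U'\times\Omega_K.
\]
Choose the base point in $A_K^\circ$. By \ref{ZvK}\eqref{ZvK 2}, both $\ker p_\Psi$ and $\pi_1(M_K)$ are quotients of the same group $\pi_1(L)$. This proves the claim about the image.

For the kernel, we must compare $\pi_1(A_K^\circ)$ with $\pi_1(A^\circ)$. Call $\ell_j-\ell_k$ \emph{vertical} if it does not depend on $y$, that is, if it lies in $\Span\Psi$. Let $D\subset\widetilde\Omega$ be the union of the zero loci of the vertical differences. We claim that
\begin{equation}\label{generation}
\pi_1(A^\circ)\mbox{ is generated by the image of }\pi_1(A_K^\circ)\mbox{ and by meridians of }U'\times D.
\end{equation}
Since $\widetilde\Omega$ is simply connected, $\pi_1(\widetilde\Omega\setminus D)$ is generated by meridians. This proves \eqref{generation} if all differences are vertical. If not, choose $v'\in U'$ on which no non-vertical difference vanishes. Projecting along $v'$ exhibits $A^\circ$ itself as a complement of graphs, over $(U'/\bC v')\times(\widetilde\Omega\setminus D)$. Apply \ref{ZvK}\eqref{ZvK 1}, using a general fibre contained in $A_K^\circ$. The section extends continuously across $D$, so it carries meridians of $D$ to meridians of $U'\times D$, and \eqref{generation} follows.

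By \ref{ZvK}\eqref{ZvK 2}, the kernel is therefore normally generated by the relations $\beta(x)=x$, where $\beta$ is a meridian of $U'\times D$. At a general point of a component of this divisor, the $\ell_j$ coincide in clusters. Each cluster consists of the hyperplanes of a rank two parabolic subsystem $\Sigma$, and $\Span\Sigma\cap\Span\Psi$ is the line spanned by the equation of the component. This equation is not proportional to a root of $\Psi$, as it vanishes somewhere on $\Omega$. Hence $\Sigma$ is hidden.

The differences within a cluster vanish to order one. So $\beta$ is conjugate to the product of the full twists on the clusters, and for suitable meridians in $\pi_1(L)$ its relations are those in \ref{hidden def}.
\end{proof}

\section{Forgetting Curves}\label{forget section}

Throughout this section $X$ is a smooth quasi-projective $3$-fold with $\omega_X\cong\cO_X$.

\subsection{Acyclic Sheaves}
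Let $\cC_X\subset\Db(\coh X)$ consist of those complexes $G$ with proper support of dimension at most one, and with $\mathbf{R}\Gamma(X,G)=0$. The support has cohomological dimension at most one, so $\cC_X$ is closed under taking cohomology sheaves. It thus has a bounded t-structure with heart $\cN_X=\cC_X\cap\coh X$. Every nonzero object of $\cN_X$ has a nonzero effective $1$-cycle, so $\cN_X$ has finite length, and $\cO_C(-1)$ is simple for each smooth rational curve $C$.

If a curve $\bigcup C_i$ is the fibre of a crepant contraction, then every object of $\cN_X$ supported on it is filtered by the $\cO_{C_i}(-1)$, by \cite[3.5.8]{V}. We write $\Sph(X)$ for the subgroup of $\Aut\Db(\coh X)$ generated by the twists along all spherical objects of $\cN_X$.

\begin{lemma}\label{atiyah}
Let $X'\dashrightarrow X$ be an Atiyah flop of one curve, with flopped curve $C\subset X$. Put $S=\cO_C(-1)$, and let $\sF\colon\Db(\coh X')\to\Db(\coh X)$ and $\sF'$ be the flop functors in the two directions.
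\begin{enumerate}
\item\label{atiyah 1} $\sF$ identifies $\cC_{X'}$ with $\cC_X$, and preserves the degrees of divisors on their objects.
\item\label{atiyah 2} $\sF(\cN_{X'})$ lies in the extension closure of $S[1]$ and $\cN_X$.
\item\label{atiyah 3} $\sF\circ\sF'\cong T_S^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first claim holds since $\sF$ fixes $\cO$ and is the identity away from $C$. The degree of a divisor $D$ on $G\in\cC_X$ is $-\chi(\cO(D),G)$. If $D'$ is the strict transform, then $\sF\cO(D')$ and $\cO(D)$ differ by a class supported on $C$, and this pairs trivially with $G$ by Riemann--Roch.

(2) Write $\sF=\mathbf{R}q_*\mathbf{L}p^*$, where $p$ is the blowup of the flopping curve $C'$. Since $p$ has Tor-dimension one, for $E\in\cN_{X'}$ the complex $\sF E$ lies in degrees $[-1,1]$. Its top cohomology $\mathbf{R}^1q_*p^*E$ vanishes, as its fibres are $H^1(E|_{C'})$, which is a quotient of $H^1(E)=0$. Its cohomology in degree $-1$ lies in $\cN_X$ and is supported on $C$, so is filtered by $S$.

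(3) This is \cite[3.1]{T}.
\end{proof}

\subsection{Potentials}\label{potentials}
Let $S_1,\dots,S_n$ be distinct simple objects of $\cN_X$, with Ext quiver $Q$. By Riemann--Roch $\chi(S_i,S_j)=0$, so by Serre duality $Q$ is \emph{symmetric}: it has as many arrows $i\to j$ as $j\to i$. We use two standard facts.

\begin{enumerate}[label=(\alph*)]
\item\label{P1} By \cite{BD} and \cite[\S8.2]{KS} there is a formal potential $W$, with terms of length at least three, such that the minimal model of $\RHom(\bigoplus S_i,\bigoplus S_i)$ is the cyclic $A_\infty$-algebra $A(Q,W)$. The product $m_k$ of this algebra depends only on the terms of $W$ of length $k+1$. The triangulated category generated by the $S_i$ is the homotopy category of twisted complexes over $A(Q,W)$.

\item\label{P2} For any polynomial potential $W'$, possibly with linear and quadratic terms, the uncompleted Ginzburg dg algebra is homologically smooth and $3$-Calabi--Yau \cite{G,K}. Its finite dimensional derived category $\cD(W')$ has as a heart the finite dimensional modules over the Jacobi algebra $J(W')$, which are the critical points of $\tr W'$ on the representation spaces of $Q$. For two such modules, $\RHom(M,M')$ is a four-term complex, whose first map computes $\Hom$ and $\Ext^1$ over $\bC Q$, and whose middle map is the off-diagonal block of the Hessian of $\tr W'$ at $M\oplus M'$.
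\end{enumerate}
For a set of vertices $I$, write $(Q_I,W'_I)$ for the restriction to the full subquiver. If $W'_I$ has no linear or quadratic terms, then the vertex simples at $I$ belong to $\cD(W')$. Their $A_\infty$ Ext algebra is read off from the terms of the Ginzburg differential that stay inside $I$, and so it is $A(Q_I,W'_I)$.

\begin{lemma}\label{finite det}
Let $w$ be a word in twists along spherical nilpotent modules $E_1,\dots,E_r$ for $(Q,W)$. There is an integer $N$ such that, if $W$ is changed by cycles of length at least $N$, then the $E_j$ remain spherical modules, and the numbers $[w(S_i):S_{i'}]_k$ do not change.
\end{lemma}
\begin{proof}
Regard each $E_j$ as a twisted complex with $\dim E_j$ terms. The Hom complexes between twisted complexes are finite dimensional, and their underlying graded spaces do not depend on $W$. Taking cones on the evaluation and coevaluation maps represents $w(S_i)$ by a twisted complex whose number of terms does not depend on $W$.

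Each differential is strictly triangular. Hence the Maurer--Cartan equations of the $E_j$, their endomorphism complexes, and the differential of $w(S_i)$ involve only a bounded number of the products $m_k$. Finally, $[w(S_i):S_{i'}]_k$ is computed from the components of that differential which are multiples of the unit at $i'$.
\end{proof}

\subsection{The Forgetting Theorem}
The following implies \ref{forget intro}.

\begin{thm}\label{forget}
Let $I$ be a set of simple objects of $\cN_X$, let $E_1,\dots,E_r\in\cN_X$ be spherical, and let $w=T_{E_r}^{\pm1}\circ\dots\circ T_{E_1}^{\pm1}$. Form $w_I$ by deleting those letters for which $E_j$ has a composition factor outside $I$. Then
\[
[w_I(S):S']_k\leq[w(S):S']_k
\]
for all $S,S'\in I$ and all $k\in\bZ$. In particular, $w(S)\cong S$ implies that $w_I(S)\cong S$.
\end{thm}
\begin{proof}
The last statement follows from the inequality, since $w_I(S)$ is nonzero and all composition factors of its cohomology lie in $I$. To prove the inequality, let $(Q,W)$ be attached by \ref{P1} to $S$, $S'$ and the composition factors of the $E_j$, and view $I$ as a set of vertices of $Q$.

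\medskip
\noindent\textbf{Step 1: The family of potentials.} Put $d=\max_j\dim E_j$. Choose $N>d+1$ as in \ref{finite det}, both for $w$ over $(Q,W)$, and for $w_I$ over $(Q_I,W_I)$. By truncating, we may then assume that $W$ is polynomial, and work in $\cD(W)$.

For $L\gg0$, let $\bA$ be the vector space spanned by those cycles of length at most $L$ which either pass through a vertex outside $I$, or have length at least $N$. For $F\in\bA$, the potential $(W+F)_I$ differs from $W_I$ only by cycles of length at least $N$.

\medskip
\noindent\textbf{Step 2: Deforming the objects.} If $E_j$ is supported on $I$, then it is a $J(W+F)$-module for every $F\in\bA$, and we set $E_j^F=E_j$.

For the other $j$, the vanishing of $\Ext^1(E_j,E_j)$ says that $E_j$ is a nondegenerate critical point of $\tr W$ on a slice transverse to its orbit. So the critical locus of $\tr(W+F)$ on the slice is \'etale over $\bA$ at $(E_j,0)$. By invariance of the trace, nearby critical points on the slice are critical on the whole representation space. Hence, over an \'etale neighbourhood $\bA'$ of $0\in\bA$, each $E_j$ extends to a family $E_j^F$ of $J(W+F)$-modules. After shrinking $\bA'$, these are all spherical.

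The Ginzburg algebra is smooth relative to $\bA'$, so $\RHom$ between two such families is a perfect complex on $\bA'$, and commutes with base change. The twists can therefore be performed in the family. Writing $w^F$ for the corresponding word in the $T_{E_j^F}$, the objects $w^F(S)$ are, at each vertex of $Q$, the fibres of a perfect complex on $\bA'$. By semicontinuity, for general $F$
\begin{equation}\label{semicont}
\dim H^k(w^F(S))_{S'}\leq[w(S):S']_k,
\end{equation}
where the subscript denotes the component at the vertex $S'$.

\medskip
\noindent\textbf{Step 3: The general fibre.} Let $\cD_I\subseteq\cD(W+F)$ be generated by the vertex simples at $I$. By \ref{bertini}, for general $F$ every other simple $J(W+F)$-module of dimension at most $d$ is orthogonal to $\cD_I$. An indecomposable module of dimension at most $d$ therefore either lies in $\cD_I$, or is orthogonal to it.

If $E_j$ is not supported on $I$, then neither is the indecomposable module $E_j^F$, as it has the same dimension vector. So $E_j^F$ is orthogonal to $\cD_I$, and its twist acts trivially on $\cD_I$. The remaining twists preserve $\cD_I$. It follows that $w^F(S)$ is isomorphic to $w_I(S)$, computed with the potential $(W+F)_I$. By the choice of $N$, the left hand side of \eqref{semicont} equals $[w_I(S):S']_k$, as required.
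\end{proof}

\section{Proof of the Main Results}\label{main section}

\subsection{Compound Du Val Singularities}

\begin{thm}\label{cDV main}
Under \ref{cDV setup}, suppose that $0\in\lambda(B)$. Then $\varphi$ identifies $\ker p_\Psi$ with $\Flop(X/Z)$, and the kernel of $\pi_1(M_K)\to\Flop(X/Z)$ is normally generated by hidden braid relations. Furthermore, the following are equivalent.
\begin{enumerate}
\item The action of $\pi_1(M_K)$ on $\Db(\coh X)$ is faithful.
\item $\Flop(X/Z)$ is finitely presented.
\item $H_2(\Flop(X/Z);\bQ)$ is finite dimensional.
\item No subsystem of $\Phi$ of type $A_3$ meets $\Psi$ in a subsystem of type $A_1\times A_1$.
\end{enumerate}
\end{thm}
\begin{proof}
By \ref{action}\eqref{action 2} the map $\varphi$ is injective, so the first two claims are \ref{top main}. Next, (1)$\Rightarrow$(2) holds by \ref{salvetti}, and (2)$\Rightarrow$(3) holds for any group. By \ref{root lemma}, condition (4) says that there is no hidden subsystem. Hence (3)$\Rightarrow$(4) is \ref{H2}, and (4)$\Rightarrow$(1) is \ref{top main}.
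\end{proof}

\begin{cor}\label{cA}
Let $Z$ be given by $uv=\prod_{i=1}^r(z-\lambda_i(t))^{n_i}$, where $r\geq2$ and the $\lambda_i$ are distinct polynomials vanishing at zero. Then the action by flop functors is faithful if and only if at most one $n_i$ exceeds one. Otherwise, the flop group is not finitely presented.
\end{cor}
\begin{proof}
Here $\Phi$ has type $A$, and $\Psi$ corresponds to the partition of the coordinates into blocks of sizes $n_i$. A subsystem as in \ref{cDV main}(4) is a choice of two coordinates from each of two different blocks.
\end{proof}

\begin{example}\label{basic example}
Take $\Phi=A_3$ and $\lambda(t)=(t,t,-t,-t)$. After a change of variables this is
\[
Z_\square=\{uv=x^2y^2\},
\]
the toric singularity of the rectangle $\square=[0,2]\times[0,1]$. The cone $K=\{z_1>z_2,\ z_3>z_4\}$ contains six chambers, and every flop is the Atiyah flop of one curve over $t=0$. Four of the chambers form a square, and the other two are attached to opposite corners, across the walls $z_2=z_3$ and $z_1=z_4$. Hence
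\[
\pi_1(M_K)=\bZ*\bZ^2*\bZ.
\]

Let $X_\square$ correspond to $z_1>z_3>z_2>z_4$. Its central fibre is a chain $C_1\cup C_2\cup C_3$ of $(-1,-1)$-curves. Put $S_i=\cO_{C_i}(-1)$, and let $E$ be the line bundle on the chain with degrees $(0,0,-1)$. This is the image of the middle simple on the opposite corner of the square, under one flop functor and one inverse flop functor. Thus $T_{S_2}$ and $T_E$ are the images of conjugates of generators of the two outer free factors, and these conjugates do not commute.

On the other hand, there are no maps between $S_2$ and $E$ in either direction, and on the surface $t=0$ their classes are perpendicular roots. By Serre duality they are orthogonal on this surface, and so also on $X_\square$. This gives the hidden braid relation
\[
T_{S_2}\circ T_E\cong T_E\circ T_{S_2}.
\]
\end{example}

We record one more property of this example.

\begin{lemma}\label{local spherical}
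If $E\in\cN_{X_\square}$ is spherical and is filtered by $S_1,S_2,S_3$, then $T_E\in\Flop(X_\square/Z_\square)$.
\end{lemma}
\begin{proof}
Since $\End(E)=\bC$, the function $t$ kills $E$, so $E$ is a sheaf on the surface $Y_0$. We claim that any sheaf on $Y_0$ which is filtered by the $S_i$, and has endomorphism ring $\bC$, lies in the braid group orbit of some $S_i$.

The Euler form of $Y_0$ on such sheaves is the $A_3$ form, and $\chi(E,E)=2-\dim\Ext^1(E,E)\leq2$. So the class of $E$ is a root, and $E$ has composition factors $S_i,\dots,S_j$, once each. If $i<j$ then $\chi(S_j,E)=1$. The sheaf $S_j$ cannot be both a subobject and a quotient of $E$, since it would then be a summand. Hence $\RHom_{Y_0}(S_j,E)$ is one dimensional, and one of $T_{S_j}^{\pm1}(E)$ is a sheaf with composition factors $S_i,\dots,S_{j-1}$. The claim follows by induction.

By \S\ref{sim res}, it follows that $E\cong\sF_\gamma(S)$ for some path $\gamma$ from a Weyl chamber $C$, where $S$ is the simple corresponding to a wall $H_\alpha$ of $C$. As $S$ is rigid on the $3$-fold, $\alpha\notin\Psi$. By \ref{atiyah}\eqref{atiyah 3}, $T_E^{-1}$ is the image under $\varphi$ of a meridian of $H_\alpha$. Every such meridian lies in $\ker p_\Psi$, so the result follows from \ref{cDV main}.
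\end{proof}

\subsection{Toric Singularities}
Let $Z$ be the Gorenstein toric $3$-fold of a lattice polygon $\Delta$. Its projective crepant resolutions correspond to the regular triangulations that use every lattice point of $\Delta$. The interior of the movable cone consists of those height functions, modulo affine functions, for which every lattice point is a vertex of the lower convex hull; see \cite{DRS} for background. This cone is convex, so all projective crepant resolutions are connected by flops, and have isomorphic flop groups.

For such a height function, each cell of the induced subdivision is a unimodular triangle or a unit parallelogram. The corresponding partial resolution thus has only nodes. The chambers near this point are small resolutions of it, and differ by Atiyah flops of disjoint curves, whose functors commute.

\begin{prop}\label{toric generation}
For every projective crepant resolution $X\to Z$, the group $\Flop(X/Z)$ is generated by twists along spherical objects of $\cN_X$.
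\end{prop}
\begin{proof}
Fix a general ample class $\omega_0$ on $X$. Given another projective crepant resolution $Y$, choose an ample class $\omega$ on it, and compose the flop functors along the segment from $\omega$ to $\omega_0$. This gives $\sG_Y\colon\Db(\coh Y)\to\Db(\coh X)$. Perturbing $\omega$ only reorders flops of disjoint curves, so $\sG_Y$ does not depend on $\omega$.

Suppose that $Y$ and $Y'$ are adjacent, with $Y$ on the same side of the wall as $\omega_0$. Equivalently, $\omega_0\cdot C>0$ for the flopping curve $C\subset Y$. Put $S=\cO_C(-1)$, and let $\sF\colon\Db(\coh Y')\to\Db(\coh Y)$ and $\sF'$ be the two flop functors. Using a segment through a general point of the wall, $\sG_{Y'}\cong\sG_Y\circ\sF$.

The group $\Flop(X/Z)$ is generated by the functors $\sG_Y\sF\sG_{Y'}^{-1}$ and $\sG_{Y'}\sF'\sG_Y^{-1}$, over all such pairs. The first is the identity, and by \ref{atiyah}\eqref{atiyah 3} the second is the inverse twist along $\sG_Y(S)$. It remains to show that $\sG_Y(S)\in\cN_X$.

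Suppose that the heart $\sG_Y(\cN_Y)$ has cohomology only in degrees $-1$ and $0$, as is the case for $Y=X$. It is then a tilt of $\cN_X$ at a torsion pair, so its simple object $\sG_Y(S)$ lies in either $\cN_X$ or $\cN_X[1]$. By \ref{atiyah}\eqref{atiyah 1} the ample class $\omega_0$ has positive degree on this object, and thus $\sG_Y(S)\in\cN_X$. By \ref{atiyah}\eqref{atiyah 2}, the heart $\sG_{Y'}(\cN_{Y'})$ again has cohomology only in degrees $-1$ and $0$. Induction along segments starting at $\omega_0$ completes the proof.
\end{proof}

\begin{thm}\label{toric main}
Suppose that $\Delta$ contains the rectangle $\square$, and let $X\to Z$ be a projective crepant resolution. Then $\Flop(X_\square/Z_\square)$ is a retract of $\Flop(X/Z)$. Consequently $H_2(\Flop(X/Z);\bQ)$ is infinite dimensional, and $\Flop(X/Z)$ is not finitely presented.
\end{thm}
\begin{proof}
\textbf{The inclusion.} A lattice polygon that strictly contains $\square$ has a vertex outside $\square$. Removing such vertices one at a time, and then reversing the order, lists the lattice points of $\Delta\setminus\square$ so that each lies outside the convex hull of $\square$ and its predecessors. Give these points rapidly increasing heights, which amounts to placing them in this order \cite[\S4.3]{DRS}. Any regular subdivision of $\square$ that uses all six of its lattice points then extends to a regular subdivision of $\Delta$. Outside $\square$, the extension is always the same unimodular triangulation.

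Hence, after replacing $X$ by an iterated flop, we may assume that $X_\square$ is an open subset of $X$, and that every chain of flops of $X_\square$ extends to a chain of flops of $X$. A closed chain acts trivially on the skyscraper sheaves outside $X_\square$. By \ref{identity}, if it induces the identity on $X_\square$, then it induces the identity on $X$. This defines a homomorphism
\[
j\colon\Flop(X_\square/Z_\square)\to\Flop(X/Z).
\]

\medskip
\noindent\textbf{The retraction.} Let $I=\{S_1,S_2,S_3\}$, as in \ref{basic example}. Given a word $w$ in the generators of $\Sph(X)$, regard $w_I$ as an autoequivalence of $\Db(\coh X_\square)$. By \ref{local spherical} it belongs to $\Flop(X_\square/Z_\square)$. If $w\cong\id$, then $w_I$ fixes $S_1$, $S_2$ and $S_3$ by \ref{forget}, and so $w_I\cong\id$ by \ref{action}. Thus $w\mapsto w_I$ is a well-defined homomorphism
\[
r\colon\Sph(X)\to\Flop(X_\square/Z_\square).
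\]
By \ref{toric generation}, its domain contains $\Flop(X/Z)$.

Now apply \ref{toric generation} to $X_\square$. The resulting generators of $\Flop(X_\square/Z_\square)$ are twists along sheaves $E$ supported on $C_1\cup C_2\cup C_3$, and such sheaves are filtered by $I$. Both $j$ and $r$ send $T_E$ to $T_E$, and therefore $r\circ j=\id$.

It follows that $j$ is injective on $H_2$, and the result follows from \ref{cDV main} applied to $Z_\square$.
\end{proof}

\subsection{Further Consequences}

\begin{cor}\label{quotients}
The flop group is not finitely presented in each of the following cases.
\begin{enumerate}
\item $Z=\bC^3/(\bZ/n)^2$, for the diagonal subgroup $(\bZ/n)^2\subset\mathrm{SL}_3(\bC)$ with $n\geq3$.
\item $Z$ is the isolated cyclic quotient singularity $\frac1{17}(1,3,13)$.
\item The lattice width of $\Delta$ exceeds an absolute constant.
\end{enumerate}
\end{cor}
\begin{proof}
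In (1) the polygon is the triangle with vertices $(0,0)$, $(n,0)$, $(0,n)$. In (2) it has vertices $(1,3)$, $(4,-1)$, $(-1,0)$, since this triangle has normalised area $17$, and the origin has barycentric coordinates $\frac1{17}(1,3,13)$. Both triangles contain $\square$. For (3), every convex body of sufficiently large lattice width contains a unimodular copy of any given lattice polygon \cite{AHN}. In each case \ref{toric main} applies.
\end{proof}

Finally, we return to a single flopping contraction, and show that individual floppability cannot be dropped from \cite[1.2]{HW}. Recall that a group has type $F_n$ if it has a classifying space with finite $n$-skeleton. The group theory in the proof follows \cite{CFR}.

\begin{cor}\label{SB}
For each $n\geq3$ there is a flopping contraction $X\to Z$ of a smooth quasi-projective $3$-fold, whose chambers are those of the Coxeter arrangement $A_n$, such that $\Flop(X/Z)$ has type $F_{n-1}$ but not type $F_n$.
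\end{cor}
\begin{proof}
Choose distinct points $b_i\in\bA^1$, indexed by $i\in\{1,\dots,n\}$ read cyclically. Choose polynomials $\lambda_0,\dots,\lambda_n$ of large degree with sum zero, which are general subject to $\lambda_0(b_i)=\lambda_i(b_i)=\lambda_{i+1}(b_i)$. In \ref{cDV setup} we then have $\Psi=\emptyset$, so the contraction is small. The subsystem $\Theta_i=\Phi_{\lambda(b_i)}$ has type $A_2$, and every other $\Phi_{\lambda(b)}$ is a product of copies of $A_1$.

By \ref{action}\eqref{action 2}, the flop group is the image of $P_\Phi$ in $\bZ^m\times\prod_iP_{\Theta_i}$, where $\bZ^m$ records the linking numbers of the pairs lying in no $\Theta_i$. Two different $\Theta_i$ share at most one pair, so by \ref{local section} the image contains the commutator subgroup of each factor. It is therefore cut out by the conditions that $\lk_{0,i+1}$ takes the same value on the factors $i$ and $i+1$.

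Write $P_{\Theta_i}=\mathrm{Free}_2\times\bZ$, where the first projection divides by the centre, and the second is $\lk_{0,i}$. The difference $\chi_i=\lk_{0,i+1}-\lk_{0,i}$ descends to a surjection $\mathrm{Free}_2\to\bZ$. Solving the conditions for all but one of the $\bZ$-coordinates gives
\[
\Flop(X/Z)\cong\bZ^{m+1}\times\ker\Big(\sum_i\chi_i\colon(\mathrm{Free}_2)^n\to\bZ\Big).
\]
The second factor is the Stallings--Bieri group, which has type $F_{n-1}$ but not $F_n$ \cite{St,Bi}.
\end{proof}

\appendix
\section{General Potentials}\label{bertini appendix}

This appendix proves the Bertini theorem used in \ref{forget}. From the main text it needs only fact \ref{P2} of \S\ref{potentials}.

Let $Q$ be a finite symmetric quiver, let $I$ be a set of vertices with vertex simples $S_i$, and let $N\geq3$. Let $W$ be a polynomial potential with terms of length at least three. Write $\fa\subseteq\bC Q$ for the ideal spanned by the paths which either meet a vertex outside $I$, or have length at least $N$. Let $\bA_L$ be the span of the cycles in $\fa$ of length between $1$ and $L$.

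\begin{prop}\label{bertini}
Fix $d$. For $L\gg0$ and general $F\in\bA_L$, every simple $J(W+F)$-module of dimension at most $d$ which is not one of the $S_i$ with $i\in I$ is orthogonal in $\cD(W+F)$ to all of them.
\end{prop}
\begin{proof}
It suffices to treat one dimension vector, and one simple $S=S_i$, at a time. Let $R$ be the variety of simple representations of $Q$ with this dimension vector which are not killed by $\fa$. A simple representation killed by $\fa$ is nilpotent and supported on $I$, so these are exactly the representations in question. The change of basis group modulo scalars, denoted $G$, acts freely on $R$.

For $M\in R$, the differential of the trace gives a linear map
\[
\delta_M\colon\bA_L\to\Ext^1_Q(M,M)^*,
\]
and the Hessian of the trace at $M\oplus S$ gives a linear map
\[
\eta_M\colon\ker\delta_M\to\big(\Ext^1_Q(M,S)\otimes\Ext^1_Q(S,M)\big)^*.
\]
We claim that both are surjective for $L\gg0$.

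Let $\fj\subset\bC Q$ be the annihilator of $M\oplus S$, and let $A,A'\in\{M,S\}$. A class in $\Ext^1_Q(A,A')$ is represented by a derivation $\xi\colon\bC Q\to\Hom_\bC(A,A')$. Since $\bC Q/\fj$ is semisimple, restriction to $\fj$ identifies $\Ext^1_Q(A,A')$ with the space of bimodule maps from $\fj/\fj^2$ to the simple bimodule $\Hom_\bC(A,A')$. Hence every linear map $\Ext^1_Q(A,A')\to\Hom_\bC(A,A')$ has the form $\xi\mapsto\xi(u)$, for some $u\in\fj$.

The image of $\fa$ in $\End_\bC(M)$ is a nonzero ideal, so some $e\in\fa$ acts as the identity on $M$. It acts as zero on $S$. Any element of $\fa$ defines a potential, by discarding the paths which are not cycles of positive length; this changes its trace only by a constant. For $u\in\fj$ we then have
\[
\delta_M(eu)(\xi)=\tr\xi(u),
\]
and these give all functionals. For $u,u'\in\fj$ we have $\delta_M(euu')=0$, and
\[
\eta_M(euu')(\xi,\xi')=\tr_M\big(\xi'(u)\circ\xi(u')\big).
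\]
These span all bilinear forms. This proves the claim for each $M$. Surjectivity is an open condition on $M$, so by noetherianity one $L$ works for all of $R$.

Now consider the variety $V$ of pairs $(M,F)\in R\times\bA_L$ such that $M$ is a $J(W+F)$-module. Since $\delta_M$ is surjective, $V$ is an affine bundle over $R$, and
\[
\dim V=\dim R+\dim\bA_L-\dim\Ext^1_Q(M,M)=\dim\bA_L+\dim G.
\]
As $M$ and $S$ are distinct simples, by \ref{P2} they are orthogonal in $\cD(W+F)$ if and only if the Hessian of $\tr(W+F)$ pairs $\Ext^1_Q(M,S)$ and $\Ext^1_Q(S,M)$ perfectly. These two spaces have equal dimension, because $Q$ is symmetric. Since $\eta_M$ is surjective, the locus $V'\subset V$ where the pairing is not perfect meets each fibre of $V\to R$ in a proper closed subset.

Thus $\dim V'<\dim\bA_L+\dim G$. The fibres of $V'\to\bA_L$ are unions of free $G$-orbits, so this map is not dominant, as required.
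\end{proof}

\end{document}
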